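\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Universality for Lecture Hall Polytopes]{Two Universality Theorems for Lecture Hall Polytopes and Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the Ehrhart coefficients of an $s$-lecture hall simplex can have any prescribed signs, apart from the three that are positive for all lattice polytopes.
Thus the sign pattern problem of Hibi, Higashitani, Tsuchiya and Yoshida has a solution among simplices with the integer decomposition property, a Koszul Ehrhart ring and a real-rooted $h^\ast$-polynomial.
We then show that every isolated cyclic quotient singularity comes from an $s$-lecture hall cone, and that any finite part of the additive structure of any pointed rational cone is reproduced in an $s$-lecture hall cone.
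It follows that recognizing Hilbert basis elements of these cones is coNP-complete, and that from dimension four on they need not have a unimodular triangulation by their Hilbert basis.
All of this happens for strictly increasing $s$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec: introduction}
Fix positive integers $s=(s_1,\ldots,s_n)$.
They determine the \emph{$s$-lecture hall cone} and the \emph{$s$-lecture hall simplex}
\[
C_n^s:=\left\{\lambda\in\R^n: 0\leq\frac{\lambda_1}{s_1}\leq\cdots\leq\frac{\lambda_n}{s_n}\right\},
\qquad
P_n^s:=\{\lambda\in C_n^s:\lambda_n\leq s_n\}.
\]
The lattice points of the cone, the \emph{$s$-lecture hall partitions}, go back to Bousquet-M\'elou and Eriksson \cite{BME97}, and the simplex is due to Savage and Schuster \cite{SS12}.
Several strong theorems hold for every $s$.
The $h^\ast$-polynomial of $P_n^s$ is real-rooted \cite{SV15}.
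Br\"and\'en and Solus \cite{BS20} proved that $P_n^s$ has the integer decomposition property (IDP), and Chiriv\`i, Costa Cesari, Fang and Littelmann \cite{CCFL26} proved that its Ehrhart ring is Koszul.

Other properties are understood only for special sequences.
One of them is positivity of the coefficients of the \emph{Ehrhart polynomial}
\[
L_s(t):=|tP_n^s\cap\Z^n|=c_0(s)+c_1(s)t+\cdots+c_n(s)t^n,
\]
which Olsen \cite[Question 6.8]{O19} asked to characterize.
It holds for $s=(1,2,\ldots,n)$ \cite{SS12}.
Liu and Solus \cite{LS19} found the first negative coefficients, and Caicedo, Juhnke and Poullot \cite{CJP25} showed that $c_{n-4}(a,\ldots,a,a+1)<0$ for $n\geq5$ and large $a$.
For an arbitrary $n$-dimensional lattice polytope the coefficients $c_0$, $c_{n-1}$ and $c_n$ are positive, and Hibi, Higashitani, Tsuchiya and Yoshida \cite{HHTY19} asked whether the remaining ones can have any signs.
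This unrestricted \emph{sign pattern problem} has been studied by means of products and dilations \cite{HHTY19,LTX25}, and we claim no priority for it.

A second such property concerns the Hilbert basis of $C_n^s$.
For $s=(1,2,\ldots,n)$, Beck, Braun, K\"oppe, Savage and Zafeirakopoulos \cite{BBKSZ16} described it and showed that it supports a unimodular triangulation of the cone.
Olsen \cite{O18} computed it for further families, asked for a description valid for all $s$, and expressed doubt that one exists.

In this note we show that in both respects the lecture hall objects are as complicated as arbitrary ones.
In Section~\ref{sec: signs} we prove that all $2^{n-2}$ sign patterns occur among the simplices $P_n^s$ (Theorem~\ref{thm: signs}).
So the three theorems quoted above, even taken together, put no restriction on the signs of Ehrhart coefficients.
In Section~\ref{sec: cones} we identify a family of lecture hall cones with monoids of zero-sum sequences (Theorem~\ref{thm: cyclic}), and deduce that lecture hall cones reproduce any finite part of any pointed rational cone (Theorem~\ref{thm: universal}).
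This confirms Olsen's doubt, and it shows that the triangulation theorem of \cite{BBKSZ16} fails for general $s$ exactly when $n\geq4$.
We do not settle the conjecture of Hibi, Olsen and Tsuchiya \cite[Conjecture 5.2]{HOT18} that every simplex $P_n^s$ has a unimodular triangulation.
We obtain only a restriction on what such a triangulation can look like near the origin.

\section{Every Sign Pattern Occurs for an $s$-Lecture Hall Simplex}
\label{sec: signs}

\subsection{Ehrhart coefficients of nearly geometric sequences}
\label{subsec: asymptotics}
Fix an integer $T\geq2$ and nonzero integers $\delta_1,\ldots,\delta_{n-1}$, and consider the sequences
\begin{equation}\label{eq: family}
s_1=m,\qquad s_{i+1}=Ts_i+\delta_i\quad(i\in[n-1]).
\end{equation}
In this subsection all limits and error terms refer to $m\to\infty$, with everything else fixed.
Since $s_i=T^{i-1}m+O(1)$, the sequence is eventually positive and strictly increasing.
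We write $V:=s_1\cdots s_n$ and use the coordinates $x_i=\lambda_i/s_i$.
Then $L_s(t)$ counts the chains $0\leq x_1\leq\cdots\leq x_n\leq t$ with $x_i\in s_i^{-1}\Z$.

Let $b(u):=u-\lfloor u\rfloor-\frac12$ be the sawtooth function.
To an index $i\in[n-1]$ we always associate $p:=i-1$ and $q:=n-1-i$, so that $p+q=n-2$, and we set
\[
f_i(x):=\frac{x^p}{p!}\cdot\frac{(t-x)^q}{q!}.
\]

\begin{lem}
\label{lem: expansion}
For $n\geq2$ and each positive integer $t$,
\[
\frac{L_s(t)}{V}=\frac{t^n}{n!}+\left(\frac1{2s_1}+\frac1{2s_n}\right)\frac{t^{n-1}}{(n-1)!}
+\sum_{i=1}^{n-1}\frac1{s_{i+1}}\int_0^tb(\delta_ix)f_i(x)\,dx+o(m^{-1}).
\]
\end{lem}

\begin{proof}
Let $\mu_i$ be the measure on $[0,t]$ with mass $1/s_i$ at each point of $s_i^{-1}\Z$, and let $\nu_i:=\mu_i-dx$.
The total variation of $\nu_i$ is bounded, and $|\nu_i(J)|\leq1/s_i$ for every interval $J$.
Counting points gives $\nu_i([x,t])=\left(\frac12-b(-s_ix)\right)/s_i$.
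For a polynomial $\psi$, Fubini's theorem gives
\[
\int_{[x,t]}\psi\,d\nu_i=\psi(x)\nu_i([x,t])+\int_x^t\psi'(y)\nu_i([y,t])\,dy.
\]
As $b$ has a bounded primitive, it follows that, uniformly in $x\in[0,t]$,
\begin{equation}\label{eq: one variable}
\int_{[x,t]}\psi\,d\nu_i=\frac1{s_i}\left(\frac{\psi(t)}2-b(-s_ix)\psi(x)\right)+O(m^{-2}).
\end{equation}

The quotient $L_s(t)/V$ is the measure of the simplex $\{0\leq x_1\leq\cdots\leq x_n\leq t\}$ with respect to $\mu_1\times\cdots\times\mu_n$.
Substituting $\mu_i=dx_i+\nu_i$, we write it as $\sum_{I\subseteq[n]}E_I$, where $E_I$ uses $\nu_i$ for $i\in I$ and $dx_i$ for $i\notin I$.
Clearly $E_\emptyset=t^n/n!$.

Suppose $I$ contains two nonconsecutive indices.
When the other variables are fixed, these two variables range independently over two intervals.
Integrating them first gives $E_I=O(m^{-2})$.

If $I=\{i\}$, then $E_I=\int_{[0,t]}\psi\,d\nu_i$ with $\psi(x)=\frac{x^{i-1}(t-x)^{n-i}}{(i-1)!(n-i)!}$.
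By \eqref{eq: one variable} this equals $(\psi(0)+\psi(t))/(2s_i)+O(m^{-2})$.
Only $i=1$ and $i=n$ contribute, and they give the second term of the statement.

The remaining case is $I=\{i,i+1\}$.
We integrate out the Lebesgue variables, and then apply \eqref{eq: one variable} to $x_{i+1}$ with $\psi(y)=(t-y)^q/q!$.
This gives
\[
E_I=\frac{\psi(t)}{2s_{i+1}}\int_{[0,t]}\frac{x^p}{p!}\,d\nu_i-\frac1{s_{i+1}}\int_{[0,t]}b(-s_{i+1}x)f_i(x)\,d\nu_i+O(m^{-2}).
\]
The first term is $O(m^{-2})$ by \eqref{eq: one variable}.
In the second we may replace $\nu_i$ by $\mu_i$, because $\int_0^tb(-s_{i+1}x)f_i(x)\,dx=O(m^{-1})$.
On the support of $\mu_i$ we have $s_{i+1}x\equiv\delta_ix\pmod 1$ by \eqref{eq: family}.
So the integral becomes a Riemann sum for the fixed piecewise continuous function $b(-\delta_ix)f_i(x)$.
Since $b(-u)=-b(u)$ for $u\notin\Z$, the lemma follows.
\end{proof}

To read off coefficients we need the derivatives of $f_i$ at the endpoints.
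For $0\leq r\leq n-3$, the Leibniz rule gives
\begin{equation}\label{eq: gamma}
f_i^{(r)}(t)-f_i^{(r)}(0)=\gamma_i(r)\frac{t^{n-2-r}}{(n-2-r)!},
\qquad
\gamma_i(r):=(-1)^q\binom rq-(-1)^{r-p}\binom rp,
\end{equation}
and the left side vanishes for $r\geq n-2$.
Put $\beta_j:=B_{2j+2}/(2j+2)!$, where $B_{2j+2}$ is the Bernoulli number; this is nonzero for all $j\geq0$.
We use the Euler--Maclaurin formula in two forms.
For a polynomial $f$, positive integers $t$ and $g$, and a nonzero integer $\delta$,
\begin{align}
\int_0^tb(\delta x)f(x)\,dx&=\sum_{j\geq0}\frac{\beta_j}{\delta^{2j+1}}\left(f^{(2j)}(t)-f^{(2j)}(0)\right),\label{eq: EM1}\\
\sum_{x\in[0,t]\cap g^{-1}\Z}f(x)&=g\int_0^tf\,dx+\frac{f(0)+f(t)}2+\sum_{j\geq0}\frac{\beta_j}{g^{2j+1}}\left(f^{(2j+1)}(t)-f^{(2j+1)}(0)\right).\label{eq: EM2}
\end{align}
We also use that a sequence of polynomials of bounded degree which converges, or is bounded, at each positive integer does the same coefficientwise.

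The next lemma shows that half of the coefficients are governed by the numbers $\delta_i$, and the other half by the greatest common divisors of consecutive terms.

\begin{lem}
\label{lem: coefficients}
Let $0\leq r\leq n-3$ and $k=n-2-r$.
\begin{enumerate}
\item If $r=2j$, then
\[
\lim\frac{k!\,m}{V}\,c_k(s)=\beta_j\sum_{i=1}^{n-1}\frac{\gamma_i(r)}{T^i\,\delta_i^{2j+1}}.
\]
\item If $r=2j+1$, and $m\to\infty$ through values for which each $g_i:=\gcd(s_i,s_{i+1})$ is constant, then
\[
\lim\frac{2\,k!\,m^2}{V}\,c_k(s)=\beta_j\sum_{i=1}^{n-1}\frac{\gamma_i(r)}{T^{2i-1}\,g_i^{2j+1}}+\eta,
\]
where $|\eta|\leq K_n\max_i|\delta_i|^{-(2j+1)}$ for a constant $K_n$ depending only on $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), subtract the first two terms in Lemma~\ref{lem: expansion}, multiply by $m$, and extract the coefficient of $t^k$ using \eqref{eq: gamma} and \eqref{eq: EM1}.

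In (2) we have $n\geq4$ and $k\leq n-3$, and $n-k$ is odd.
By Ehrhart--Macdonald reciprocity \cite[Theorem 4.1]{BR15}, the boundary of $tP_n^s$ contains $L_s(t)-(-1)^nL_s(-t)$ lattice points.
The coefficient of $t^k$ in this polynomial is $2c_k(s)$.
We compute it by inclusion-exclusion over the facets
\[
F_0=\{x_1=0\},\qquad F_i=\{x_i=x_{i+1}\}\quad(i\in[n-1]),\qquad F_n=\{x_n=t\}.
\]

Consider first an intersection of two or more facets.
A coordinate that occurs in one of its defining equations takes $O(1)$ values at lattice points, because the $g_i$ are fixed.
So the intersection has $O(m^{n-3})$ lattice points, unless only two coordinates occur.
This happens just for $F_0\cap F_1$, $F_{n-1}\cap F_n$ and $F_0\cap F_n$.
These three are lecture hall simplices of dimension $n-2$ with all parameters of order $m$.
By Lemma~\ref{lem: expansion}, each has a constant multiple of $m^{n-2}t^{n-2}$ lattice points, up to an error $O(m^{n-3})$.
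As $k\leq n-3$, all intersections together contribute $O(m^{n-3})=o(V/m^2)$ to the coefficient of $t^k$.

On $F_i$ with $i\in[n-1]$, the common value $x=x_i=x_{i+1}$ lies in $g_i^{-1}\Z$.
For each such $x$ we count the chains below and above $x$ to leading order, which gives
\[
\frac{V}{s_is_{i+1}}\Bigg(\sum_{x\in[0,t]\cap g_i^{-1}\Z}f_i(x)+o(1)\Bigg)
\]
lattice points.
For $f=f_i$, the first two terms on the right of \eqref{eq: EM2} are multiples of $t^{n-1}$ and $t^{n-2}$.
So \eqref{eq: gamma}, \eqref{eq: EM2} and $s_is_{i+1}\sim T^{2i-1}m^2$ produce the $i$-th summand in (2).

Finally, $F_0$ and $F_n$ are the lecture hall simplices of $(s_2,\ldots,s_n)$ and $(s_1,\ldots,s_{n-1})$.
Both sequences have the form \eqref{eq: family}, and $k=(n-1)-2-2j$.
Part (1) applies to them and shows that their joint contribution $\eta$ satisfies the stated bound.
\end{proof}

Formula (1), with $T=1$ and the single term $\delta_{n-1}=1$, is the asymptotic formula
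\[
c_{n-4}(a,\ldots,a,a+1)\sim-\frac{a^{n-1}}{720\,(n-4)!}
\]
of \cite{CJP25}, which suggested the family \eqref{eq: family}.

\subsection{Prescribing the signs}
\label{subsec: prescribing}
We now arrange that each sum in Lemma~\ref{lem: coefficients} is dominated by a single term of our choice.
In case (1) the sign of that term can be set through the sign of $\delta_i$.
In case (2) it must be set through the choice of $i$.

\begin{lem}
\label{lem: gamma}
\leavevmode
\begin{enumerate}
\item If $0\leq2j\leq n-3$, then $\gamma_{j+1}(2j)\neq0$.
\item There are indices $i_0<i_1<\cdots$ in $[n-1]$, one for each $j\geq0$ with $2j+1\leq n-3$, such that the numbers $\gamma_{i_j}(2j+1)$ are nonzero and have any prescribed signs.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $p=j<q$, and hence $\binom{2j}{p}>\binom{2j}{q}$.

For (2), let $r\leq n-3$ be odd, so that $\gamma_i(r)=(-1)^p\binom rp+(-1)^q\binom rq$.
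Suppose $\min(p,q)\leq r$.
Since $p+q>r$, either $p=q$, or the smaller of $p,q$ is strictly closer to $r/2$ than the larger one.
In both cases $\gamma_i(r)$ has sign $(-1)^{\min(p,q)}$.

If $2r\leq n-2$, consider the two indices $i\in\{r,r+1\}$.
For both of them $\min(p,q)=p\leq r$.
If $2r>n-2$, consider instead $i\in\{r+1,r+2\}$.
For both of them $\min(p,q)=q<r$.
In either case the two indices lie in $[n-1]$ and give opposite signs.
The pair attached to $r$ lies strictly to the left of the pair attached to $r+2$.
So we may pick one index from each pair.
\end{proof}

\begin{lem}
\label{lem: exponents}
Let $\omega_1<\cdots<\omega_{n-1}$ and $A$ be real numbers, and let $i_0<\cdots<i_J$ be indices in $[n-1]$.
There are real numbers $a_1,\ldots,a_{n-1}\geq A$ such that, for each $0\leq j\leq J$, the minimum of $\omega_i+(2j+1)a_i$ over $i\in[n-1]$ is attained only at $i=i_j$.
\end{lem}

\begin{proof}
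Set $a_{i_J}:=A$ and $a_{i_{h-1}}:=a_{i_h}+(\omega_{i_h}-\omega_{i_{h-1}})/(2h)$ for $h=J,\ldots,1$.
When $i$ moves from $i_{h-1}$ to $i_h$, the quantity $\omega_i+(2j+1)a_i$ changes by
\[
(\omega_{i_h}-\omega_{i_{h-1}})\left(1-\frac{2j+1}{2h}\right).
\]
This is negative for $h\leq j$ and positive for $h>j$.
It remains to take all other $a_i$ sufficiently large.
\end{proof}

\begin{thm}
\label{thm: signs}
Let $n\geq3$ and $\varepsilon_1,\ldots,\varepsilon_{n-2}\in\{+1,-1\}$.
There are infinitely many strictly increasing sequences $s=(s_1,\ldots,s_n)$ such that $\varepsilon_kc_k(s)>0$ for all $k\in[n-2]$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem: gamma}(2), choose $i_0<i_1<\cdots$ such that $\beta_j\gamma_{i_j}(2j+1)$ has sign $\varepsilon_{n-3-2j}$ whenever $2j+1\leq n-3$.
Apply Lemma~\ref{lem: exponents} to these indices, with $\omega_i=2i-1$ and $A=1$, to get exponents $a_1,\ldots,a_{n-1}$.
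(If $n=3$ there are no such indices, and we take $a_i=1$.)
Let $a:=\max_ia_i$.
Apply Lemma~\ref{lem: exponents} again to the indices $j+1$ with $0\leq2j\leq n-3$, this time with $\omega_i=i$ and $A=a+2n$, to get exponents $d_1,\ldots,d_{n-1}$.

Fix distinct odd primes $\ell_1,\ldots,\ell_{n-1}$, and let $T$ be a power of $2$.
Let $g_i$ be the least power of $\ell_i$ that is at least $T^{a_i}$, and let $|\delta_i|$ be the least power of $\ell_i$ that is at least $T^{d_i}$.
Then $g_i$ divides $\delta_i$.
By Lemma~\ref{lem: gamma}(1) we can choose the signs of the $\delta_i$ so that $\beta_j\gamma_{j+1}(2j)\delta_{j+1}$ has sign $\varepsilon_{n-2-2j}$ whenever $2j\leq n-3$.

Now define $s$ by \eqref{eq: family}.
The difference $s_i-T^{i-1}m$ does not depend on $m$, and the $\delta_i$ are odd and pairwise coprime.
By the Chinese remainder theorem, there is an arithmetic progression of $m$ on which $s_i\equiv g_i\pmod{\delta_i}$ for all $i\in[n-1]$.
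On this progression $\gcd(s_i,s_{i+1})=\gcd(s_i,\delta_i)=g_i$, so both parts of Lemma~\ref{lem: coefficients} apply.

Consider the resulting limits as functions of $T$.
The numbers $g_i$ and $|\delta_i|$ lie within constant factors of $T^{a_i}$ and $T^{d_i}$.
In part (1), the $i$-th summand is therefore either zero or of exact order $T^{-i-(2j+1)d_i}$.
For large $T$ the summand with $i=j+1$ dominates.
In part (2), the $i$-th summand is either zero or of exact order $T^{-(2i-1)-(2j+1)a_i}$, so the one with $i=i_j$ dominates the others.
It is of order at least $T^{-(2n-3)-(2j+1)a}$, whereas $\eta=O\left(T^{-(2j+1)(a+2n)}\right)$, so it also dominates $\eta$.

Hence we may fix $T$ so that, for every $k\in[n-2]$, the limit belonging to $c_k$ is nonzero and has sign $\varepsilon_k$.
Every sufficiently large $m$ in the progression then gives a sequence as required.
\end{proof}

Combining Theorem~\ref{thm: signs} with the results of \cite{BS20,CCFL26,SV15} recalled in the introduction gives the following.

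\begin{cor}
\label{cor: signs}
In every dimension $n\geq3$, each of the $2^{n-2}$ sign patterns of $(c_1,\ldots,c_{n-2})$ is realized by a lattice simplex that is IDP, has a Koszul Ehrhart ring, and has a real-rooted $h^\ast$-polynomial.
\end{cor}

\section{A Universality Theorem for $s$-Lecture Hall Cones}
\label{sec: cones}
In this section a \emph{cone} is a pointed, full-dimensional, rational polyhedral cone $C\subset\R^d$.
A \emph{summand} of $z\in C\cap\Z^d$ is an element of the finite set
\[
D_C(z):=\{y\in\Z^d: y\in C\mbox{ and }z-y\in C\}.
\]
The \emph{Hilbert basis} of $C$ consists of the $z\neq0$ with $D_C(z)=\{0,z\}$.
A \emph{unimodular Hilbert triangulation} of $C$ is a triangulation in which each maximal cone is spanned by Hilbert basis elements that form a basis of $\Z^d$.

\subsection{Lecture hall partitions and zero-sum sequences}
\label{subsec: zero-sum}
For elements $w_1,\ldots,w_n$ of a finite abelian group, let
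\[
\Lambda(w):=\{u\in\Z^n:u_1w_1+\cdots+u_nw_n=0\}.
\]
The nonnegative vectors in $\Lambda(w)$ record the zero-sum sequences formed from the $w_i$.

\begin{thm}
\label{thm: cyclic}
Let $n\geq2$, and suppose that $\langle w_1\rangle\subseteq\langle w_2\rangle\subseteq\cdots\subseteq\langle w_n\rangle$.
Then there are a strictly increasing sequence $s$ and a linear automorphism of $\R^n$ that maps $\Z^n$ onto $\Lambda(w)$ and $C_n^s$ onto $\R^n_{\geq0}$.
\end{thm}

\begin{proof}
Let $N$ be the order of $w_n$, and choose integers $N<r_i\leq2N$ with $w_{i-1}=r_iw_i$ for $2\leq i\leq n$.
Set
\[
s_i:=Nr_2\cdots r_i\quad(i<n),\qquad s_n:=r_2\cdots r_n.
\]
The ratios of consecutive terms are $r_2,\ldots,r_{n-1},r_n/N$, so $s$ is strictly increasing.
The inequalities defining $C_n^s$ say that the linear forms
\[
u_1=\lambda_1,\qquad u_i=\lambda_i-r_i\lambda_{i-1}\quad(1<i<n),\qquad u_n=N\lambda_n-r_n\lambda_{n-1}
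\]
are nonnegative.
The map $(\lambda_1,\ldots,\lambda_{n-1})\mapsto(u_1,\ldots,u_{n-1})$ is a bijection of $\Z^{n-1}$, and telescoping gives $\sum_{i<n}u_iw_i=\lambda_{n-1}w_{n-1}$.
For $u\in\Z^n$ we therefore have
\[
u_1w_1+\cdots+u_nw_n=(r_n\lambda_{n-1}+u_n)w_n.
\]
This vanishes if and only if $N$ divides $r_n\lambda_{n-1}+u_n$, that is, if and only if $\lambda_n\in\Z$.
\end{proof}

The hypothesis holds if all $w_i$ generate the same group.
After reordering, it also holds for arbitrary elements of a cyclic group of prime power order.

\begin{cor}
\label{cor: cyclic}
\leavevmode
\begin{enumerate}
\item Let a finite cyclic group $G$ act linearly on $\C^n$, $n\geq2$.
Assume that it acts freely away from the origin, or that its order is a prime power.
Then $\C[y_1,\ldots,y_n]^G\cong\C[C_n^s\cap\Z^n]$ for some strictly increasing $s$.
\item Given a strictly increasing $s$ and a point $\lambda\in C_n^s\cap\Z^n$, both written in binary, it is coNP-complete to decide whether $\lambda$ belongs to the Hilbert basis of $C_n^s$.
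\end{enumerate}
\end{cor}

\begin{proof}
For (1), diagonalize the action and let $w_i$ be the character of $y_i$.
The invariant ring is spanned by the monomials with exponent in $\Lambda(w)$.
If the action is free away from the origin, then each $w_i$ is faithful and so generates the character group.
Thus Theorem~\ref{thm: cyclic} applies in both cases.

For (2), a summand other than $0$ and $\lambda$ certifies a negative answer.
For hardness we use the standard reduction from subset sum.
Let $e_1,\ldots,e_h$ be positive integers with sum $E$, and let $0<M<E$ be the target.
Take the least power of two $N>E$, and let $w$ list the residues of
\[
e_1,\ldots,e_h,\ -M,\ M-E
\]
in $\Z/N\Z$, sorted by their orders.
The all-ones vector lies in $\Lambda(w)$.
Every subsum of the displayed integers lies in $[-E,E]$, so it vanishes modulo $N$ only if it is zero.
A proper nonempty subsum that is zero uses exactly one of the two negative terms.
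Such a subsum therefore exists if and only if some of the $e_i$ add up to $M$.
The construction in Theorem~\ref{thm: cyclic} turns $w$ and the all-ones vector into $s$ and $\lambda$ in polynomial time.
\end{proof}

\subsection{Reproducing an arbitrary cone}
\label{subsec: arbitrary cones}
To pass from Theorem~\ref{thm: cyclic} to arbitrary cones, we tilt the facets slightly so that the relevant quotient group becomes cyclic.
The idea of approximating a lattice by one with cyclic quotient is due to Paz and Schnorr \cite{PS87}.
We need the following version.

\begin{lem}
\label{lem: density}
Let $U_1,\ldots,U_n$ be nonempty open sets of linear forms on $\R^n$, each closed under multiplication by positive scalars.
There are integral forms $\alpha_i\in U_i$ such that the map $(\alpha_1,\ldots,\alpha_n):\Z^n\to\Z^n$ has a cyclic cokernel whose order is a power of $2$.
\end{lem}

\begin{proof}
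Suppose $\alpha_1,\ldots,\alpha_{i-1}$ have been chosen and are the first vectors of a basis of the dual lattice.
Use coordinates with respect to this basis, and pick $v\in U_i$ with last coordinate $\pm1$.
Obtain $\alpha_i$ from $2^kv$ by rounding each of the first $n-1$ coordinates to a nearest odd integer.
For large $k$ we have $\alpha_i\in U_i$.
If $i<n$, then the last two coordinates of $\alpha_i$ are coprime, so $\alpha_1,\ldots,\alpha_i$ again extend to a basis.
If $i=n$, then the matrix of $\alpha_1,\ldots,\alpha_n$ is triangular with diagonal $(1,\ldots,1,\pm2^k)$, and the cokernel is $\Z/2^k\Z$.
\end{proof}

\begin{thm}
\label{thm: universal}
Let $n\geq2$, let $C\subset\R^d$ be a cone with at most $n$ facets, and let $Z\subset C\cap\Z^d$ be finite.
There are a strictly increasing sequence $s=(s_1,\ldots,s_n)$ and an injective linear map $\varphi:\R^d\to\R^n$ such that
\begin{enumerate}
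\item $\varphi(\Z^d)=\varphi(\R^d)\cap\Z^n$ and $\varphi(C)\subseteq C_n^s$, and
\item $D_{C_n^s}(\varphi(z))=\varphi(D_C(z))$ for every $z\in Z$.
\end{enumerate}
In particular, for $z\in Z$ the map $\varphi$ is a bijection between the representations of $z$ and those of $\varphi(z)$ as a sum of Hilbert basis elements.
\end{thm}

\begin{proof}
Write $C=\{x:Ax\geq0\}$ for an integer $n\times d$ matrix $A$, repeating rows if necessary.
Since $C$ is pointed, $A$ has rank $d$.
Choose an integer matrix $B$ such that $(A\;B)$ is square and invertible.
For a positive integer $K$, consider the simplicial cone
\[
\widehat C:=\{(x,y)\in\R^d\times\R^{n-d}:Ax+KBy\geq0\}.
\]
Its section by $y=0$ is $C$.
A summand $(x,y)$ of $(z,0)$ satisfies $0\leq Ax+KBy\leq Az$, so $|Ky|$ is bounded independently of $K$.
For large $K$ and all $z\in Z$, the integer vector $y$ must then be zero.
It therefore suffices to prove the theorem for $\widehat C$, and we may assume that $d=n$ and $C$ is simplicial.

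Let $\alpha_1^0,\ldots,\alpha_n^0$ be the linear forms defining $C$.
Let $\alpha_i$ be a form in the interior of the dual cone of $C$, at distance less than $\epsilon$ from $\alpha_i^0$, and put $C':=\{x:\alpha_i(x)\geq0\mbox{ for all }i\}$.
Then $C\subseteq C'$, so $D_C(z)\subseteq D_{C'}(z)$.
For small $\epsilon$ the $\alpha_i$ are linearly independent, and the sets $D_{C'}(z)$ with $z\in Z$ lie in a fixed finite set.
If a point of this finite set is not in $D_C(z)$, then it strictly violates one of the inequalities $0\leq\alpha_i^0(y)\leq\alpha_i^0(z)$, and the violation persists for small $\epsilon$.
So we can fix $\epsilon$ such that $D_{C'}(z)=D_C(z)$ for all $z\in Z$ and all admissible $\alpha_1,\ldots,\alpha_n$.

Apply Lemma~\ref{lem: density}, with $U_i$ the set of positive multiples of admissible forms $\alpha_i$.
The resulting map $(\alpha_1,\ldots,\alpha_n)$ sends $C'$ onto $\R^n_{\geq0}$.
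It sends $\Z^n$ onto $\Lambda(w)$, where $w_i$ is the class of the $i$-th unit vector in the cokernel.
This cokernel is a cyclic $2$-group, so Theorem~\ref{thm: cyclic} applies after a permutation of the coordinates.
We obtain a strictly increasing $s$ and $\varphi\in GL_n(\Z)$ with $\varphi(C')=C_n^s$, which proves (1) and (2).

For the last assertion, note that a summand of a summand of $\varphi(z)$ is again a summand of $\varphi(z)$.
By (1) and (2), a point $y\in D_C(z)$ is therefore in the Hilbert basis of $C$ if and only if $\varphi(y)$ is in the Hilbert basis of $C_n^s$.
\end{proof}

Seb\H{o} \cite{S90} proved that every cone of dimension at most three has a unimodular Hilbert triangulation.
Bouvier and Gonzalez-Sprinberg \cite{BGS95} showed that this fails in dimension four; see also \cite{FZ99}.
Theorem~\ref{thm: universal} carries this failure over to lecture hall cones.

\begin{cor}
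\label{cor: triangulation}
For every $n\geq4$ there is a strictly increasing $s$ such that $C_n^s$ has no unimodular Hilbert triangulation.
For this $s$, any unimodular triangulation of $P_n^s$ must join the origin to a point that is the sum of two nonzero $s$-lecture hall partitions.
\end{cor}

\begin{proof}
We first verify an example of the kind found in \cite{BGS95,FZ99}.
Let $C=\R^4_{\geq0}$, with the lattice $\Z^4+\Z\cdot\frac15(1,4,2,3)$.
Its Hilbert basis $H$ consists of the unit vectors $e_1,\ldots,e_4$ and
\[
h_1=\tfrac15(1,4,2,3),\quad h_2=\tfrac15(2,3,4,1),\quad h_3=\tfrac15(3,2,1,4),\quad h_4=\tfrac15(4,1,3,2).
\]
A unimodular Hilbert triangulation of $C$ would contain the face spanned by $e_1,e_2$.
Project the cones containing this face to the last two coordinates.
This gives a unimodular subdivision of $\R^2_{\geq0}$ with respect to the projected lattice.
The other six elements of $H$ project to the six points $\frac15(j,5-j)$ with $0\leq j\leq5$, and only consecutive ones form a basis.
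Hence $h_1$ and $h_4$ span a cone of the triangulation.
Starting from the face spanned by $e_3,e_4$, the same argument shows that $h_2$ and $h_3$ span a cone.
This is impossible, because $h_1+h_4=h_2+h_3$.

Now identify the lattice with $\Z^4$, and cut $C$ by all hyperplanes spanned by elements of $H$.
Let $Z$ contain one lattice point from the interior of each chamber, and take $s$ and $\varphi$ from Theorem~\ref{thm: universal}.
Suppose $\T$ is a unimodular Hilbert triangulation of $C_n^s$.
For $z\in Z$, let $\sigma_z$ be the cone of $\T$ containing $\varphi(z)$ in its relative interior.
Then $\varphi(z)$ is a positive integer combination of the generators of $\sigma_z$, so these generators lie in $\varphi(H)$.
There are exactly four of them, since they are linearly independent and $z$ lies on none of the hyperplanes.
They are part of a basis of $\Z^n$, so they form a basis of $\varphi(\Z^4)$.
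The cone $\varphi^{-1}(\sigma_z)$ lies in $C$ and is bounded by hyperplanes of the arrangement, so it contains the whole chamber of $z$.
Thus the cones $\varphi^{-1}(\sigma_z)$ cover $C$, and they meet in common faces.
They form a unimodular Hilbert triangulation of $C$, which is a contradiction.

Finally, in a unimodular triangulation of $P_n^s$, the simplices at the origin span a unimodular triangulation of $C_n^s$.
By what we have shown, some neighbor of the origin is not in the Hilbert basis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBKSZ16} M.~Beck, B.~Braun, M.~K\"oppe, C.~D.~Savage and Z.~Zafeirakopoulos, \emph{Generating functions and triangulations for lecture hall cones}, SIAM J. Discrete Math. 30 (2016), 1470--1479.

\bibitem{BR15} M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, 2nd ed., Springer, 2015.

\bibitem{BME97} M.~Bousquet-M\'elou and K.~Eriksson, \emph{Lecture hall partitions}, Ramanujan J. 1 (1997), 101--111.

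\bibitem{BGS95} C.~Bouvier and G.~Gonzalez-Sprinberg, \emph{Syst\`eme g\'en\'erateur minimal, diviseurs essentiels et G-d\'esingularisations de vari\'et\'es toriques}, T\^ohoku Math. J. 47 (1995), 125--149.

\bibitem{BS20} P.~Br\"and\'en and L.~Solus, \emph{Some algebraic properties of lecture hall polytopes}, S\'em. Lothar. Combin. 84B (2020), Art. 25.

\bibitem{CJP25} J.~B.~Caicedo, M.~Juhnke and G.~Poullot, \emph{Ehrhart non-positivity and unimodular triangulations for classes of $s$-lecture hall simplices}, arXiv:2508.18890.

\bibitem{CCFL26} R.~Chiriv\`i, M.~Costa Cesari, X.~Fang and P.~Littelmann, \emph{Lecture hall polytopes and Lakshmibai-Seshadri paths}, arXiv:2609.03195.

\bibitem{FZ99} R.~T.~Firla and G.~M.~Ziegler, \emph{Hilbert bases, unimodular triangulations, and binary covers of rational polyhedral cones}, Discrete Comput. Geom. 21 (1999), 205--216.

\bibitem{HHTY19} T.~Hibi, A.~Higashitani, A.~Tsuchiya and K.~Yoshida, \emph{Ehrhart polynomials with negative coefficients}, Graphs Combin. 35 (2019), 363--371.

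\bibitem{HOT18} T.~Hibi, M.~Olsen and A.~Tsuchiya, \emph{Gorenstein properties and integer decomposition properties of lecture hall polytopes}, Mosc. Math. J. 18 (2018), 667--679.

\bibitem{LS19} Fu Liu and L.~Solus, \emph{On the relationship between Ehrhart unimodality and Ehrhart positivity}, Ann. Comb. 23 (2019), 347--365.

\bibitem{LTX25} Feihu Liu, S.~Tao and G.~Xin, \emph{The sign pattern problem for Ehrhart polynomials}, preprint, 2025.

\bibitem{O18} M.~Olsen, \emph{Hilbert bases and lecture hall partitions}, arXiv:1703.02006.

\bibitem{O19} M.~Olsen, \emph{Polyhedral geometry for lecture hall partitions}, in: Algebraic and Geometric Combinatorics on Lattice Polytopes, World Scientific, 2019, 330--353.

\bibitem{PS87} A.~Paz and C.~P.~Schnorr, \emph{Approximating integer lattices by lattices with cyclic factor groups}, in: Automata, Languages and Programming, Lecture Notes in Comput. Sci. 267, Springer, 1987, 386--393.

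\bibitem{SS12} C.~D.~Savage and M.~J.~Schuster, \emph{Ehrhart series of lecture hall polytopes and Eulerian polynomials for inversion sequences}, J. Combin. Theory Ser. A 119 (2012), 850--870.

\bibitem{SV15} C.~D.~Savage and M.~Visontai, \emph{The $s$-Eulerian polynomials have only real roots}, Trans. Amer. Math. Soc. 367 (2015), 1441--1466.

\bibitem{S90} A.~Seb\H{o}, \emph{Hilbert bases, Carath\'eodory's theorem and combinatorial optimization}, in: Integer Programming and Combinatorial Optimization, University of Waterloo Press, 1990, 431--455.

\end{thebibliography}

\end{document}
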